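\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title[Inhomogeneous Einstein--Hermitian embeddings]
{Inhomogeneous Einstein--Hermitian embeddings of projective spaces into Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

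\begin{abstract}
Einstein--Hermitian holomorphic maps of $\C P^n$ into Grassmannians have been classified when the pull--back of the universal quotient bundle is an irreducible homogeneous bundle. We show that homogeneity fails in every dimension $n\geq 3$, even for stable bundles. For $n\neq 4$ the classification of these maps contains that of pairs of Hermitian matrices up to unitary conjugation. The Einstein--Hermitian metrics are explicit, and for $n\geq 4$ all their positive twists have constant Bergman function. We also prove that an instanton on $S^4$ gives rise to such a map of $\C P^3$ if and only if its action density is constant.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic isometric embedding of $\C P^n$ into a projective space is a Veronese map, by Calabi's rigidity theorem \cite{Cal}. Takeuchi \cite{Tak} described the corresponding embeddings of all flag manifolds. For other targets, Nagatomo's extension \cite{Na} of the theory of do Carmo and Wallach \cite{DW} classifies the maps which pull the universal quotient bundle back to a \emph{prescribed} homogeneous bundle with connection. This requirement is called the gauge condition.

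Macia, Nagatomo and Takahashi \cite{MNT} used the theory to find the moduli of holomorphic isometric embeddings of $\C P^1$ into quadrics. Their first step is to show that the gauge condition costs nothing there: the pull--back is an Einstein--Hermitian line bundle, so it is determined by its degree.\\

In higher rank the natural class is that of \emph{Einstein--Hermitian maps}, the holomorphic maps for which the pull--back bundle is Einstein--Hermitian. They minimise the $L^2$--norm of the mean curvature operator in their homotopy class (see \cite{MN}, \S 2), and on $\C P^n$ they are isometric unless constant. Macia and Nagatomo \cite{MN} have recently classified the Einstein--Hermitian maps of flag manifolds under the gauge condition for an irreducible homogeneous bundle. They obtain one map for each irreducible representation.

It is then natural to ask whether homogeneity is automatic, as in \cite{MNT}. If a stable bundle on $\C P^n$ receives its Einstein--Hermitian metric from a Grassmannian, must it be homogeneous? This is the counterpart for vector bundles of the conjecture that K\"ahler--Einstein submanifolds of projective spaces are homogeneous \cite{LZ}, which was recently proved for compact surfaces \cite{LC}.\\

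In the present article we answer the question negatively for every $n\geq 3$ (theorem \ref{main}). The first example in even dimension is an embedding $\C P^4\to Gr_{24}(\C^{36})$. For $n\neq 4$ we prove much more: every irreducible pair of Hermitian matrices, of size at least two and suitably scaled, is encoded faithfully by an inhomogeneous Einstein--Hermitian embedding with stable pull--back bundle. Thus the classification problem is wild, in contrast with the convex bodies of \cite{MNT} and the discrete sets obtained for Grassmannians in \cite{MN}.

For $n\geq 4$ our maps are \emph{standard}, being induced by all holomorphic sections with the $L^2$--inner product, and they remain so after every positive twist (theorem \ref{standard}). Hence a stable bundle whose twists all have constant Bergman function need not be homogeneous. For $n=3$ we determine exactly which instanton bundles occur (theorem \ref{instanton}).

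When $n$ is odd, inhomogeneous Einstein--Hermitian bundles can be made by tensoring differently placed null--correlation bundles, and explicit metrics come from quaternionic geometry \cite{ADHM,MCS}. Neither source exists when $n$ is even. In that case we know of no earlier closed formula for the Einstein--Hermitian metric of an inhomogeneous stable bundle on $\C P^n$. Our bundles are cohomologies of monads, as in \cite{ADHM}, but the quaternionic structure is replaced by a unitary matrix which is skew with respect to its blocks. The matrix needed in even dimension was found by Haagerup and Musat \cite{HM} in their study of the Werner--Holevo quantum channels.\\

Definitions are collected in \S 2, and \S 3 contains three lemmas on monads. In \S 4 we attach standard maps to skew unitary matrices, and in \S 5 we construct enough such matrices. Instantons are the subject of \S 6. The main theorem is proved in \S 7, where we also indicate what remains open.

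\section{Preliminaries}

Let $V=\C^N$, $N=n+1$, with Hermitian product $q(z,w)=\langle z,w\rangle=\sum z_i\bar w_i$ and standard basis $e_1,\dots,e_N$. We write $\C P^n$ for the space of lines in $V$ and $\omega_0$ for the first Chern form of $\cO(1)$ with its usual metric. If $F$ is a Hermitian holomorphic bundle, $F(m)=F\otimes\cO(m)$ carries the product metric. Sections of $\cO(m)$ are homogeneous polynomials, and their norms are computed at unit vectors.

For a Hermitian vector space $W$, let $Q\to Gr_p(W)$ be the universal quotient bundle and $\omega_Q$ its first Chern form. Elements of $W$ define sections of $Q$. A holomorphic map $f:\C P^n\to Gr_p(W)$ is \emph{full} if $W\to H^0(f^*Q)$ is injective, and \emph{isometric of degree} $d>0$ if $f^*\omega_Q=d\omega_0$. In the latter case its composition with the Pl\"ucker map is a Veronese map \cite{Cal}, so $f$ is an embedding.

\begin{defn}
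A holomorphic map $f$ is \emph{Einstein--Hermitian} if the mean curvature of $f^*Q$, that is, the trace of its curvature with respect to $\omega_0$, is a constant multiple of the identity. A Hermitian holomorphic bundle is \emph{induced} if it is isomorphic, together with its metric, to $f^*Q$ for some holomorphic map $f$.
\end{defn}

If $f$ is Einstein--Hermitian, $f^*\omega_Q$ is closed with constant trace. It is therefore harmonic, and so a multiple of $\omega_0$. Thus non--constant Einstein--Hermitian maps are isometric embeddings. An Einstein--Hermitian bundle is a direct sum of stable bundles (\cite{Kob}, Chapter V), hence it is stable when its holomorphic endomorphisms are scalars.

\begin{lemma}\label{induced}
A Hermitian holomorphic bundle $F$ is induced if and only if it has holomorphic sections $\psi_1,\dots,\psi_l$ with
\begin{equation}\label{frame}
\sum_a \psi_a\otimes\psi_a^*=Id_F.
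\end{equation}
It is then induced by a full map into $Gr_p(W)$, where $W$ is the span of the $\psi_a$.
\end{lemma}

\begin{proof}
If $F=f^*Q$, use the sections given by an orthonormal basis. Conversely, \eqref{frame} says that each fibre of $F$ has the quotient metric under the evaluation $\C^l\to F$. Give $W$ the quotient metric from $\C^l$ and send a point to the space of sections in $W$ which vanish there.
\end{proof}

Two maps are \emph{image equivalent} if they differ by a unitary isomorphism of the spaces $W$. In our examples $\dim W>2\,\mathrm{rank}\,Q$, so every holomorphic isometry of the target is of this kind. Image equivalent maps have isomorphic pull--back bundles.

We call a holomorphic bundle $F$ \emph{homogeneous} if there is a closed subgroup $G\subset\mathrm U(N)$, transitive on $\C P^n$, such that $g^*F\cong F$ for all $g\in G$. If $f^*Q$ is not homogeneous, then $f$ is not equivariant for any transitive group of holomorphic isometries. The following fact is a consequence of the classification of transitive actions on spheres \cite{MS,On}.

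\begin{lemma}\label{groups}
A closed subgroup of $\mathrm U(N)$ which is transitive on $\C P^{N-1}$ contains $\SU(N)$ if $N$ is odd, and a conjugate of $\Sp(N/2)$ if $N$ is even.
\end{lemma}

\section{Monads and their metrics}

From now on $n\geq 3$. Let $H$ be a Hermitian vector space, and let
\[
a(z):\C^k\to H,\qquad b(z):H\to\C^k
\]
depend linearly on $z\in V$. Assume that $b(z)a(z)=0$, and that $a(z)$ is injective and $b(z)$ surjective for $z\neq0$. We obtain a monad
\[
\cO(-1)^{k}\longrightarrow \underline H\longrightarrow\cO(1)^{k}.
\]
The bundles $\cN=\Ker b$ and $E=\cN/\im a$ inherit metrics from $H$. The rank of $E$ is $r=\dim H-2k$, and $c_1(E)=0$. We identify $E_z$ with $(\im a(z)\oplus\im b(z)^*)^\perp$ and denote the orthogonal projection onto it by $\pi$. Put
\[
R(z,w)=a(w)^*a(z),\qquad R'(z,w)=b(z)b(w)^*,\qquad U(z,y)=b(z)a(y).
\]
The bilinear map $U:V\times V\to\End(\C^k)$ is alternating.

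\begin{lemma}\label{curv}
At a unit vector $z$ the mean curvature of $E$ is, up to a universal constant,
\begin{equation}\label{mean}
\pi\Big(\sum_i a(e_i)R(z,z)^{-1}a(e_i)^*-\sum_i b(e_i)^*R'(z,z)^{-1}b(e_i)\Big)\pi .
\end{equation}
If it vanishes identically, then $E(m)$ is Einstein--Hermitian with first Chern form $rm\,\omega_0$.
\end{lemma}

\begin{proof}
Let $\xi\perp z$ be a tangent vector. The second fundamental form of $\cN$ in $\underline H$ is $v\mapsto -b(z)^*R'^{-1}b(\xi)v$. That of $\im a$ in $\cN$ is $a(z)x\mapsto\pi a(\xi)x$. By the Gauss--Codazzi equations, the curvature of $E$ on $(\xi,\bar\xi)$ is
\[
\pi\big(a(\xi)R^{-1}a(\xi)^*-b(\xi)^*R'^{-1}b(\xi)\big)\pi .
\]
This expression is zero for $\xi=z$. We may thus take its trace over the whole of $V$, which gives \eqref{mean}. If \eqref{mean} vanishes, the first Chern form of $E$ is closed and trace--free, hence zero.
\end{proof}

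To decide whether $E(m)$ is induced we polarise the projection onto $\cN$:
\begin{equation}\label{Pi}
\Pi(z,w)=Id_H-b(w)^*R'(z,w)^{-1}b(z).
\end{equation}
This is homogeneous of bidegree $(0,0)$ in $(z,\bar w)$ and satisfies $b(z)\Pi=0$ and $\Pi\, b(w)^*=0$. So if $q^m\Pi$ is a polynomial, it is a Hermitian element of $H^0(\cN(m))\otimes\overline{H^0(\cN(m))}$.

\begin{lemma}\label{kernel}
If $q^m\Pi$ is a polynomial and defines a positive definite Hermitian element, then $E(m)$ is induced by a full map with $W=H^0(E(m))$.
\end{lemma}

\begin{proof}
Write $q^m\Pi=\sum_a\psi_a(z)\psi_a(w)^*$ for a basis $\psi_a$ of $H^0(\cN(m))$. Putting $w=z$ gives \eqref{frame} for $\cN(m)$, and hence for its quotient $E(m)$. The images of the $\psi_a$ span $H^0(E(m))$ because $H^1(\cO(m-1))=0$.
\end{proof}

We call the monad \emph{maximal} if $y\otimes x\mapsto a(y)x$ is an isomorphism $V\otimes\C^k\to H$. In that case $r=(n-1)k$, and the holomorphic bundle $E=E_U$ depends only on $U$.

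\begin{lemma}\label{hom}
For maximal monads there is an isomorphism, compatible with composition,
\[
\Hom(E_U,E_{U'})\cong\{(\alpha,\beta)\,|\,\beta\, U(z,y)=U'(z,y)\,\alpha\ \text{ for all } z,y\}.
\]
If $g\in\mathrm U(N)$ and $g^*E_U\cong E_U$, then $g$ preserves the function
\[
\varrho(z)=\dim\{U(z,y)\,|\,y\in V\}
\]
and the set of pairs $(z,y)$ with $\det U(z,y)=0$.
\end{lemma}

\begin{proof}
The groups $H^0(\cO(-1))$, $H^1(\cO(-1))$, $H^1(\cO(-2))$ and $H^2(\cO(-2))$ vanish. Therefore homomorphisms of the bundles correspond bijectively to morphisms $(\alpha,\gamma,\beta)$ of the monads (\cite{OSS}, Chapter II, Lemma 4.1.3). Identify each $H$ with $V\otimes\C^k$. Commutativity of the first square means $\gamma=Id\otimes\alpha$, and then the second square gives the displayed condition.

The bundle $g^*E_U$ is defined by $U(g\,\cdot,g\,\cdot)$. An isomorphism thus gives invertible $\alpha,\beta$ with $\beta U(gz,gy)=U(z,y)\alpha$, and the last assertion follows.
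\end{proof}

\section{Standard maps defined by skew unitary matrices}

This section gives a purely algebraic way of making \eqref{mean} vanish.

\begin{defn}
A \emph{skew unitary matrix} of type $(N,k)$ is a unitary operator $U=(U_{ij})$ on $\C^N\otimes\C^k$ whose $k\times k$ blocks satisfy $U_{ji}=-U_{ij}$. The blocks themselves are not transposed.
\end{defn}

Given such a matrix, put $H=V\otimes\C^k$ with the standard metric, and
\[
a(z)x=z\otimes x,\qquad b(z)(y\otimes x)=\sum_{i,j}z_iy_jU_{ij}x .
\]
Skewness gives $b(z)a(z)=0$, and $UU^*=Id$ gives $R'=R=q\,Id$. We therefore have a maximal monad, with $U(z,y)=\sum z_iy_jU_{ij}$.

\begin{lemma}\label{repro}
For $m\geq1$ and an $L^2$--orthonormal basis $\psi_a$ of $H^0(\cN(m))$, we have
$q^m\Pi=c\sum_a\psi_a(z)\psi_a(w)^*$ with a constant $c>0$.
\end{lemma}

\begin{proof}
The operator $U$ maps $\cN$ isometrically onto $\cN_0\otimes\C^k$, where
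\[
\cN_0=\Big\{y\,\Big|\,\sum z_iy_i=0\Big\}\cong\Omega^1(1).
\]
It transforms $\Pi$ into $(Id-q^{-1}\bar w z^{T})\otimes Id$, so it suffices to treat $\cN_0$. There both kernels are $\SU(N)$--invariant, and $H^0(\Omega^1(m+1))$ is irreducible by the Borel--Weil theorem. They are proportional by Schur's lemma. Their traces at $w=z$ are positive, so $c>0$.
\end{proof}

The \emph{Bergman function} of a Hermitian bundle is the endomorphism $\sum\psi_a\otimes\psi_a^*$ formed from an $L^2$--orthonormal basis of its holomorphic sections.

\begin{thm}\label{standard}
Let $U$ be a skew unitary matrix of type $(n+1,k)$ and put $r=(n-1)k$. For every $m\geq 1$, the bundle $E_U(m)$ is Einstein--Hermitian and its Bergman function is a constant multiple of the identity. Consequently the standard map by $H^0(E_U(m))$ is a full Einstein--Hermitian holomorphic isometric embedding of degree $rm$, whose pull--back bundle is $E_U(m)$. For $m=1$ its target is $Gr_{rn/2}(\C^{r(n+2)/2})$.
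\end{thm}

\begin{proof}
We have $\sum a(e_i)a(e_i)^*=Id$ and $\sum b(e_i)^*b(e_i)=U^*U=Id$. Since $R=R'=q\,Id$, the expression \eqref{mean} vanishes. This proves the first assertion.

As an $\SU(N)$--module, $H^0(V\otimes\cO(m))=V\otimes S^mV^*$ is the sum of two inequivalent irreducible modules. One is $T'=\{\phi(z)z\,|\,\phi\in S^{m-1}V^*\}$; call the other $T$. The kernel of the surjection $H^0(\cN(m))\to H^0(E_U(m))$ is $T'\otimes\C^k$. Its orthogonal complement $Y$ in $H^0(\cN(m))$ therefore lies in $T\otimes\C^k$.

For $\psi\in Y$ we have $\pi\psi=\psi-aa^*\psi$ at unit vectors. The Hermitian form $\int|\psi-aa^*\psi|^2$ is defined on all of $T\otimes\C^k$. It is the product of a non--zero invariant form on $T$ with the standard form on $\C^k$, so it equals $\kappa\|\psi\|^2$ for some $\kappa>0$. Hence, if $\psi_a$ is an orthonormal basis of $Y$, the sections $\kappa^{-1/2}\pi\psi_a$ form an orthonormal basis of $H^0(E_U(m))$.

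Now $\pi$ annihilates $T'\otimes\C^k$. By lemma \ref{repro}, the Bergman function of $E_U(m)$ is $(c\kappa)^{-1}Id$. Lemmas \ref{induced} and \ref{curv} give the statement on the standard map. Finally,
\[
\dim H^0(E_U(1))=k\dim H^0(\Omega^1(2))-k=k\binom N2-k=\frac{r(n+2)}2. \qedhere
\]
\end{proof}

\section{Construction of skew unitary matrices}

Skew unitary matrices of types $(N_1,k)$ and $(N_2,k)$ have a block sum of type $(N_1+N_2,k)$. We need two building blocks. The first, of type $(2,k)$, is
\[
D(u)=\begin{pmatrix}0&u\\-u&0\end{pmatrix},\qquad u\in\mathrm U(k).
\]
The second is taken from \cite{HM}. Let $v_1,\dots,v_5$ be anticommuting Hermitian unitary operators on $\C^4$, and let $\tau=e^{2\pi\sqrt{-1}/3}$. Define a symmetric $5\times5$ matrix $\sigma$ by
\[
\sigma_{ii}=0,\qquad \sigma_{ij}=\tfrac12\tau\ \ (i-j\equiv\pm1),\qquad \sigma_{ij}=\tfrac12\bar\tau\ \ (i-j\equiv\pm2),
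\]
where congruences are modulo $5$.

\begin{lemma}\label{five}
The matrix $C=(\sigma_{ij}v_iv_j)$ is skew unitary of type $(5,4)$. If $\alpha,\beta\in\End(\C^4\otimes\C^s)$ satisfy $\beta(C_{ij}\otimes Id)=(C_{ij}\otimes Id)\alpha$ for all $i,j$, then $\alpha=\beta=Id\otimes\alpha_0$ for some $\alpha_0\in\End(\C^s)$.
\end{lemma}

\begin{proof}
The circulant matrix $\sigma$ has eigenvalues $\tau\cos(2\pi l/5)+\bar\tau\cos(4\pi l/5)$. These are $-1$ and $(1\pm\sqrt{-15})/4$, so $\sigma$ is unitary. Hence $C=\mathrm{diag}(v_i)(\sigma\otimes Id)\,\mathrm{diag}(v_i)$ is unitary. It is skew because the $v_i$ anticommute and $\sigma$ is symmetric with zero diagonal.

For distinct $i,j,l$ the relations imply that $\alpha$ commutes with $(v_iv_j)^{-1}v_iv_l=v_jv_l$. These products generate the even Clifford algebra, which is $\End(\C^4)$. So $\alpha=Id\otimes\alpha_0$, and then $\beta=\alpha$.
\end{proof}

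\begin{prop}\label{four}
The bundle $E_C$ of rank $12$ on $\C P^4$ is stable and not homogeneous.
\end{prop}

\begin{proof}
By lemmas \ref{hom} and \ref{five} its endomorphisms are scalars, so it is stable. If it were homogeneous, lemmas \ref{groups} and \ref{hom} would make the zero set of $\det C(z,y)$ invariant under $\SU(5)$. This function is a section of $\cO(4)$ on the Grassmannian of lines, on which $\SU(5)$ is transitive. It has zeros, but it does not vanish at $(e_1,e_2)$. This is a contradiction.
\end{proof}

Let $\mathcal P_s$ be the set of pairs $h=(h_1,h_2)$ of Hermitian $s\times s$ matrices of operator norm less than $1$. Put
\[
\Hom(h,h')=\{\alpha\in\End(\C^s)\,|\,\alpha h_1=h_1'\alpha,\ \alpha h_2=h_2'\alpha\}.
\]
A pair is \emph{irreducible} if $\Hom(h,h)=\C$. Write $u_l=\exp(\sqrt{-1}\,h_l)$, and fix complementary non--zero orthogonal projections $p_1,p_2$ of $\C^4$. For $N\geq6$ define
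\begin{equation}\label{Uh}
U_h=\begin{cases}
D(Id)\oplus D(u_1)\oplus D(u_2)\oplus D(Id)\oplus\cdots, & N\text{ even},\\[2pt]
(C\otimes Id)\oplus D(p_1\otimes u_1+p_2\otimes u_2)\oplus D(Id)\oplus\cdots, & N\text{ odd}.
\end{cases}
\end{equation}
Here $k=s$ in the first case and $k=4s$ in the second. The blocks $D(Id)$ at the end fill the remaining dimensions, if there are any.

\begin{prop}\label{high}
Let $n\geq5$ and $E_h=E_{U_h}$. Then $\Hom(E_h,E_{h'})\cong\Hom(h,h')$. If $h$ is irreducible and $s\geq2$, then $E_h$ is not homogeneous.
\end{prop}

\begin{proof}
Apply lemma \ref{hom}. The first summand of \eqref{Uh} forces $\alpha=\beta=\alpha_0$ when $N$ is even, and $\alpha=\beta=Id\otimes\alpha_0$ when $N$ is odd. The other summands say exactly that $\alpha_0u_l=u_l'\alpha_0$ for $l=1,2$. The exponential is injective on the relevant spectra, so this is equivalent to $\alpha_0h_l=h_l'\alpha_0$.

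It remains to see that $\varrho$ is not constant. For even $N$ we have $\varrho(e_1)=1$. On the other hand, $\varrho(e_1+e_3+e_5)$ is the dimension of the span of $Id,u_1,u_2$, which is at least $2$. For odd $N$ we have $\varrho(e_1)=4$ and $\varrho(e_6)=1$.
\end{proof}

\section{Instantons of constant density}

For $n=3$ we use a different reason for the vanishing of \eqref{mean}, which allows $R$ to be non--scalar.

Let $J$ be an antiunitary operator on $V=\C^4$ with $J^2=-Id$. Let $\gamma_1,\dots,\gamma_5$ be anticommuting Hermitian involutions which commute with $J$, and put
\[
x_\mu(z,w)=\langle\gamma_\mu z,w\rangle,\qquad
\varepsilon(z,y)=\langle y,Jz\rangle,\qquad \varepsilon_\mu(z,y)=x_\mu(y,Jz).
\]
The forms $\varepsilon,\varepsilon_1,\dots,\varepsilon_5$ are a basis of $\Lambda^2V^*$. The stabiliser $\Sp(2)\subset\mathrm U(4)$ of $\varepsilon$ acts on the $\varepsilon_\mu$ through the whole of $\SO(5)$. The functions $x_\mu(z,z)/|z|^2$ define the twistor fibration $\C P^3\to S^4$, and by polarisation
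\begin{equation}\label{sphere}
\sum_\mu x_\mu(z,w)^2=q(z,w)^2 .
\end{equation}

An \emph{ADHM monad} is a monad with $b(z)=a(Jz)^*$. The metric bundle $E$ is then the pull--back of a unitary instanton on $S^4$, and every unitary instanton is obtained in this way \cite{ADHM}. Since $U(z,y)=R(y,Jz)$ is alternating, $R$ is a combination of $q$ and the $x_\mu$ with matrix coefficients. Hence $R'(z,w)=R(Jw,Jz)=R(z,w)$. The vectors $Je_i$ form another orthonormal basis, so the two sums in \eqref{mean} are equal. This recovers the known fact that $E$ is Einstein--Hermitian.

\begin{thm}\label{instanton}
For an ADHM monad the following are equivalent.

\noindent{\rm (i)} The bundle $E(m)$ is the pull--back of $Q$, with its metric, by an Einstein--Hermitian holomorphic map for some $m$.

\noindent{\rm (ii)} $\det R=c\,q^k$ for a constant $c>0$.

\noindent{\rm (iii)} The instanton has constant action density on the round sphere $S^4$.
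\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\psi_a$ be sections of $E(m)$ satisfying \eqref{frame}. Fix $z'\neq0$, put $w=Jz'$, and let $v\in\cN_{z'}=(\im a(w))^\perp$. Then
\[
\phi_v(z)=q(z,w)^{-m}\sum_a\psi_a(z)\,\langle v,\psi_a(w)\rangle
\]
is a well--defined holomorphic section of $E$ on the set where $q(z,w)=\varepsilon(z',z)\neq0$. Polarising \eqref{frame} shows that, wherever $U(z,z')$ is invertible, $\phi_v(z)$ is the class of
\begin{equation}\label{transport}
\Pi(z,w)v=v-a(z')\,U(z,z')^{-1}b(z)v .
\end{equation}

Let $\ell$ be the line through $z'$ and a point $y$ with $\varepsilon(z',y)\neq0$. Suppose first that $U(y,z')$ is invertible. The vector \eqref{transport} is then constant along $\ell\setminus\{z'\}$, because $b(z')v=0$. So $\phi_v|_\ell$ extends over $z'$, where it takes the value $[v]$.

An arbitrary $y$ with $\varepsilon(z',y)\neq0$ is a limit of such points, since $U(Jz',z')$ is invertible. The sections on the approximating lines converge uniformly on small circles around $z'$. By the maximum principle they converge at $z'$ as well. Thus the sections of $E|_\ell$ span the fibre at $z'$. As $E|_\ell$ has degree zero, it is trivial.

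The monad identifies $H^0(E|_\ell(-1))$ with $\Ker U(y,z')$ (see \cite{OSS}, Chapter II, \S 4.2). So $U(y,z')$ is invertible. We have shown that $\det R$ has no zeros outside $\{q=0\}$. Since $q$ is irreducible and $\det R$ has bidegree $(k,k)$, (ii) follows.

(ii)$\Rightarrow$(i). We use the theorem of Catlin and D'Angelo \cite{CD} in the following form. Let $F$ be a Hermitian bundle on $\C P^n$. If $Id_F$, regarded as a section of $F\otimes\bar F$, extends from the diagonal to a holomorphic section over $\C P^n\times\overline{\C P^n}$, then $F(l)$ is induced for all large $l$. Under (ii), $q^k\Pi$ is a polynomial by Cramer's rule, and it provides such an extension for $F=E(k)$.

(ii)$\Leftrightarrow$(iii). Put $\rho=\det R(z,z)/|z|^{2k}$, a positive smooth function on $S^4$. Use a stereographic coordinate $\xi\in\R^4$. By Osborn's formula \cite{Os}, the action $4$--form is a non--zero universal constant times
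\[
\Delta\Delta\big(k\log(1+|\xi|^2)+\log\rho\big)\,d^4\xi .
\]
The first term is a constant multiple of the round volume form. By conformal invariance, the second is that volume form times $P\log\rho$. Here $P=\Delta_{S^4}(\Delta_{S^4}+2)$ is the Paneitz operator and $\Delta_{S^4}\geq0$. The image of $P$ is orthogonal to the constants and its kernel consists of the constants. Hence (iii) holds exactly when $\rho$ is constant, which is (ii) by polarisation.
\end{proof}

We now construct many solutions of (ii). Let $\mathcal B_s$ be the compact set of orthogonal multiplications
\[
B=(B_1,\dots,B_5),\qquad B_\mu:\C^s\to\C^{5s},\qquad B_\mu^*B_\nu+B_\nu^*B_\mu=2\delta_{\mu\nu}Id .
\]
Write $B_\mu^*B_\nu=\delta_{\mu\nu}Id+L_{\mu\nu}$, so that $L_{\nu\mu}=-L_{\mu\nu}$. We call $B$ \emph{non--degenerate} if the square matrix $(B_1\,\cdots\,B_5)$ is invertible.

For $0\leq t<1/5$ put $k=6s$ and
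\[
A_\mu=t\begin{pmatrix}0&B_\mu^*\\B_\mu&0\end{pmatrix},\qquad
\Gamma=Id+\sum_\mu\gamma_\mu\otimes A_\mu>0,\qquad a(z)x=\Gamma^{1/2}(z\otimes x).
\]
Then
\begin{equation}\label{RU}
R=q\,Id+A,\quad A=\sum_\mu x_\mu A_\mu,\qquad U=\varepsilon\,Id+\sum_\mu\varepsilon_\mu A_\mu .
\end{equation}
In particular $U$ is alternating. We have a maximal ADHM monad, and we denote its bundle by $E_B$. From \eqref{sphere} we get $(\sum x_\mu B_\mu^*)(\sum x_\nu B_\nu)=q^2Id$. Therefore $A^3=t^2q^2A$, and
\begin{equation}\label{inverse}
\det R=(1-t^2)^sq^{6s},\qquad q^3R^{-1}=q^2Id-\frac{qA-A^2}{1-t^2}.
\end{equation}

\begin{lemma}\label{three}
For each $s$ there is $t>0$ such that $E_B(3)$ is induced, with $W=H^0(E_B(3))$, for all $B\in\mathcal B_s$. For non--degenerate $B,B'$ and this $t$,
\[
\Hom(E_B,E_{B'})\cong\{\alpha_0\in\End(\C^s)\,|\,\alpha_0L_{\mu\nu}=L'_{\mu\nu}\alpha_0\ \text{ for all }\mu,\nu\}.
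\]
\end{lemma}

\begin{proof}
Let $b^0$ and $\cN^0$ correspond to $t=0$. They come from the skew unitary matrix $\varepsilon\otimes Id$, and $b=b^0\Gamma^{1/2}$. By \eqref{inverse}, $\Gamma^{1/2}(q^3\Pi)\Gamma^{1/2}$ is a polynomial. It is thus a Hermitian element of the fixed space $H^0(\cN^0(3))\otimes\overline{H^0(\cN^0(3))}$, depending continuously on $(t,B)$. It is positive definite at $t=0$ by lemma \ref{repro}. By compactness it is positive definite for all $B$ when $t$ is small. Now apply lemma \ref{kernel}.

By lemma \ref{hom} and \eqref{RU}, homomorphisms are the matrices $\alpha$ with $\alpha A_\mu=A'_\mu\alpha$ for all $\mu$. Non--degeneracy gives $\bigcap_\mu\im B_\mu=0$, so the kernels of the $A_\mu$ span the summand $\C^{5s}$. The same holds for $B'$. Since $\alpha^*$ intertwines in the opposite direction, both $\alpha$ and $\alpha^*$ preserve this summand. Hence $\alpha=\mathrm{diag}(\alpha_0,\alpha_1)$, and the conditions become
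\[
\alpha_1B_\mu=B'_\mu\alpha_0,\qquad \alpha_0B_\mu^*=B_\mu'^*\alpha_1 .
\]
By non--degeneracy, the first equations determine a unique $\alpha_1$ for each $\alpha_0$. The second equations may be tested on the images of the $B_\nu$, where they read $\alpha_0L_{\mu\nu}=L'_{\mu\nu}\alpha_0$.
\end{proof}

For $h\in\mathcal P_s$ put
\[
L_{12}=-L_{21}=\tfrac{\sqrt{-1}}2h_1,\qquad L_{13}=-L_{31}=\tfrac{\sqrt{-1}}2h_2,
\]
and let all other $L_{\mu\nu}$ be zero. The block matrix $L$ is Hermitian and has norm less than $1$. The block columns of $(Id+L)^{1/2}$ therefore form a non--degenerate $B\in\mathcal B_s$. We write $E_h=E_B$.

\begin{prop}\label{low}
On $\C P^3$ we have $\Hom(E_h,E_{h'})\cong\Hom(h,h')$. If $h\neq0$, then $E_h$ is not homogeneous.
\end{prop}

\begin{proof}
The first assertion is contained in lemma \ref{three}.

Suppose that $E_h$ is homogeneous under $G$. By lemma \ref{groups}, $G$ contains a conjugate $G'$ of $\Sp(2)$. By \eqref{inverse}, $\det U=(1-t^2)^s\varepsilon^{6s}$. Lemma \ref{hom} then shows that $G'$ preserves the set of $\varepsilon$--isotropic lines, and so preserves $\varepsilon$ up to a character. This character is trivial, whence $G'=\Sp(2)$.

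For $g\in\Sp(2)$, the bundle $g^*E_B$ is obtained by rotating $(B_1,\dots,B_5)$ by the corresponding element of $\SO(5)$. By lemma \ref{three}, the tuple $(L_{\mu\nu})$ is therefore conjugate to each of its rotations. So the kernel of the linear map
\[
\Lambda^2\R^5\to\End(\C^s),\qquad e_\mu\wedge e_\nu\mapsto L_{\mu\nu},
\]
is $\SO(5)$--invariant. It contains $e_4\wedge e_5$, and $\Lambda^2\R^5$ is irreducible. Thus $L=0$, that is, $h=0$.
\end{proof}

\section{Moduli by image equivalence}

We can now collect the results of the last three sections.

\begin{thm}\label{main}
For every $n\geq3$ there is a full Einstein--Hermitian holomorphic isometric embedding $f$ of $\C P^n$ into a complex Grassmannian such that $f^*Q$ is stable and not homogeneous. For $n=4$ one can take $f:\C P^4\to Gr_{24}(\C^{36})$, of degree $12$.

For $n\geq3$, $n\neq4$ and $s\geq2$ there are full Einstein--Hermitian holomorphic isometric embeddings $f_h$, $h\in\mathcal P_s$, of $\C P^n$ into one Grassmannian, with the following rank $r$ of $Q$ and degree $d$:
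\[
\begin{array}{c|ccc}
 & n=3 & n\geq5\text{ odd} & n\geq6\text{ even}\\ \hline
r & 12s & (n-1)s & 4(n-1)s\\
d & 3r & r & r
\end{array}
\]
They have the following properties.

\noindent{\rm (I)} $\Hom(f_h^*Q,f_{h'}^*Q)\cong\Hom(h,h')$.

\noindent{\rm (II)} If $h$ is irreducible, then $f_h^*Q$ is stable and not homogeneous.

\noindent{\rm (III)} For irreducible $h$ and $h'$, the maps $f_h$ and $f_{h'}$ are image equivalent if and only if $h$ and $h'$ are unitarily conjugate.

For $n\geq4$ all these maps are standard, and $f^*Q\otimes\cO(m)$ has constant Bergman function for every $m\geq0$.
\end{thm}

\begin{proof}
The case $n=4$ follows from theorem \ref{standard} and proposition \ref{four}.

For $n\geq5$ let $f_h$ be the standard map by $H^0(E_h(1))$ given by theorem \ref{standard}. For $n=3$ let $f_h$ be the map inducing $E_h(3)$ given by lemmas \ref{three} and \ref{kernel}. In either case the dimension of the space of sections is determined by the monad sequences and is independent of $h$. Lemma \ref{curv} gives the degrees.

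Property (I) and the inhomogeneity in (II) are propositions \ref{high} and \ref{low}. If $h$ is irreducible, (I) shows that the Einstein--Hermitian bundle $f_h^*Q$ has only scalar endomorphisms, so it is stable.

If $f_h$ and $f_{h'}$ are image equivalent, (I) gives a non--zero $\alpha\in\Hom(h,h')$. The pairs are Hermitian, so $\alpha^*\alpha\in\Hom(h,h)=\C$. Hence a multiple of $\alpha$ is unitary. Conversely, a unitary conjugation of pairs gives a unitary isomorphism of the monads, and therefore an image equivalence. This proves (III).

Irreducible pairs exist for every $s\geq 2$, which completes the proof of the first assertion.
\end{proof}

\begin{cor}
For $n\geq3$, $n\neq4$, the moduli spaces of full Einstein--Hermitian holomorphic embeddings of $\C P^n$ by image equivalence contain families of inhomogeneous maps, with stable pull--back bundles, depending on arbitrarily many parameters.
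\end{cor}

\begin{proof}
The irreducible pairs form a non--empty open subset of $\mathcal P_s$, on which the projective unitary group acts freely. The quotient is a manifold of real dimension $s^2+1$, and it injects into the moduli space by (III).
\end{proof}

\begin{rem}
\emph{By theorem \ref{instanton}, the bundles $E_h$ on $\C P^3$, for irreducible $h$, give irreducible $\SU(12s)$--instantons on $S^4$ of charge $6s$ whose action density is constant although they are not invariant under rotations.}
\end{rem}

\begin{rem}
\emph{On $\C P^1$ every Einstein--Hermitian bundle is a sum of copies of one line bundle, so it is homogeneous. The only dimension in which the question of the introduction remains undecided is thus $n=2$. The method of \S 4 cannot reach it. For a skew unitary matrix of type $(3,k)$, the diagonal blocks of $UU^*=Id$ would give $U_{ij}U_{ij}^*=\frac12Id$ for $i\neq j$, while an off--diagonal block would give $U_{13}U_{23}^*=0$. We have also not obtained the families $f_h$ for $n=4$.}
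\end{rem}

\end{document}
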